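\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\lessapprox}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks

\title[Spherical maximal operators of critical order]{Spherical Maximal Operators of Critical Order on Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
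\subjclass{42B25, 43A85, 35L05}
\keywords{Spherical maximal operators, hyperbolic spaces, endpoint estimates, wave packets, local smoothing.}

\begin{document}

\begin{abstract}
We determine all $\alpha\in\mathbb C$ and $1<p<\infty$ for which El Kohen's spherical maximal operator $\mathfrak m^\alpha$ is bounded on $L^p(\mathbb H^n)$, $n\geq2$. It is bounded if and only if $\mathrm{Re}\,\alpha>\max\{1-n+n/p,\,1/p-(n-1)/2\}$ and $\mathrm{Re}\,\alpha\geq-(n-1)/p$, and weak type $(p,p)$ holds for the same pairs. The main point is boundedness at the critical order $\mathrm{Re}\,\alpha=-(n-1)/p$ for every $p>2n/(n-1)$, the case left open by Chen, Shen, Wang and Yan and by Y.~Wang. At this order we also obtain the optimal exponential decay for large radii.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\chi_+^{\alpha-1}(s)=s_+^{\alpha-1}/\Gamma(\alpha)$, an entire family of distributions on $\R$. Stein \cite{St} embedded the spherical means on $\R^n$, $n\ge2$, in the family
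\[
\fM^\alpha_tg(x)=\int_{\R^n}\chi_+^{\alpha-1}(1-|y|^2)\,g(x-ty)\,dy,\qquad \alpha\in\mathbb C,
\]
and studied $\fM^\alpha g=\sup_{t>0}|\fM^\alpha_tg|$. Throughout we write
\[
\nu=\frac{n-1}2,\qquad p_c=\frac{2n}{n-1},\qquad A_n(p)=\max\Big\{\frac1p-\nu,\ -\frac{n-1}p\Big\}.
\]
The two expressions in $A_n(p)$ agree at $p=p_c$. We recall the Euclidean results closest to our subject.

\smallskip
(i) Stein proved that $\fM^\alpha$ is bounded on $L^p(\R^n)$ if
\begin{equation}\label{stein}
\Re\alpha>1-n+\frac np\quad(1<p\le2),\qquad \Re\alpha>\frac{2-n}p\quad(2\le p\le\infty).
\end{equation}
The case $n=2$, $\alpha=0$, $p>2$ is due to Bourgain \cite{Bo}.

\smallskip
(ii) For $p>2$, Liu, Shen, Song and Yan \cite{LSSY} showed that $\Re\alpha\ge A_n(p)$ is necessary. The strict inequality is sufficient as a consequence of Sogge's local smoothing conjecture. That conjecture was proved by Guth, Wang and Zhang \cite{GWZ} for $n=2$, and recently by OpenAI \cite{OA} for all $n$; see also \cite{XW}.

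\smallskip
(iii) These local smoothing estimates lose $\eps$ derivatives, so they say nothing when $\Re\alpha=A_n(p)$. Heo, Nazarov and Seeger \cite{HNS} proved local smoothing without loss for $n\geq4$ and $p>2(n-1)/(n-3)$. On radial functions, the endpoint behaviour of $\fM^\alpha$ was found by Nowak, Roncal and Szarek \cite{NRS}.

\subsection{Main results}
For $z=(z_0,z')$ and $w=(w_0,w')$ in $\R\times\R^n$ put $[z,w]=z_0w_0-z'\cdot w'$. Let $\Hn=\{[z,z]=1,\ z_0>0\}$, with origin $\mathbf 0=(1,0)$, Riemannian measure $dz$ and distance given by $\cosh d(z,w)=[z,w]$. For $f\in C_c^\infty(\Hn)$, the means of El Kohen \cite{Ko} are
\begin{equation}\label{def}
M^\alpha_tf(z)=c_t\int_{\Hn}\chi_+^{\alpha-1}(\cosh t-[z,w])f(w)\,dw,\qquad c_t=\frac{(\sinh t)^{2-n}}{(\cosh t-1)^\alpha}.
\end{equation}
They are entire in $\alpha$ and commute with isometries. We set $\fm^\alpha f=\sup_{t>0}|M^\alpha_tf|$. All bounds for $\fm^\alpha$ are understood as inequalities on $C_c^\infty(\Hn)$.

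El Kohen \cite[Theorem 3]{Ko} proved that $\fm^\alpha$ is bounded on $L^p(\Hn)$ in the range \eqref{stein}, and Ionescu \cite{Io} added the case $n=2$, $\alpha=0$, $p>2$. Chen, Shen, Wang and Yan \cite{CSWY} enlarged the range for $p>2$ to
\[
\Re\alpha>\max\Big\{\frac{2-n}p-\frac1{pp_n},\ \frac{2-n}p-\frac{p-2}{pp_n(p_n-2)}\Big\},
\]
where $p_2=4$ and $p_n=2(n+1)/(n-1)$ for $n\geq3$. For real $\alpha$ they also showed that $\alpha>1-n+n/p$ and $\alpha\ge A_n(p)$ are necessary.

Y.~Wang then solved the problem for radial functions and real $\alpha$ in \cite{W1}; in particular $\alpha=A_n(p)$ is excluded when $p\le p_c$. In \cite[Theorem 2]{W2} he deduced from Euclidean local smoothing that $\fm^\alpha$ is bounded for $2<p<\infty$ and $\alpha>A_n(p)$. As he points out, this leaves open the case $\alpha=A_n(p)$, $p_c<p<\infty$. We settle that case, and complete the picture for complex $\alpha$.

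Our first theorem extends the necessary conditions of \cite{CSWY,W1} to complex orders.

\begin{thm}\label{thm:nec}
Let $n\ge2$, $\alpha\in\mathbb C$ and $1<p<\infty$. If $\fm^\alpha$ is of weak type $(p,p)$, then
\begin{equation}\label{range}
\Re\alpha>\max\Big\{1-n+\frac np,\ \frac1p-\frac{n-1}2\Big\}\qquad\text{and}\qquad \Re\alpha\ge-\frac{n-1}p.
\end{equation}
\end{thm}

The second theorem is the main result.

\begin{thm}\label{thm:main}
Let $n\geq2$, $2n/(n-1)<p<\infty$ and $\Re\alpha=-(n-1)/p$. Then $\fm^\alpha$ is bounded on $L^p(\Hn)$. More precisely, for all integers $k\ge0$,
\begin{equation}\label{decay}
\Big\|\sup_{k<t\le k+1}|M^\alpha_tf|\Big\|_{L^p(\Hn)}\le C_{\alpha,p}\,\e^{-(n-1)k/p}\|f\|_{L^p(\Hn)},
\end{equation}
and the factor $\e^{-(n-1)k/p}$ is optimal as $k\to\infty$.
\end{thm}

\begin{cor}\label{cor}
Let $n\ge2$, $\alpha\in\mathbb C$ and $1<p<\infty$. The following are equivalent: $\fm^\alpha$ is bounded on $L^p(\Hn)$; $\fm^\alpha$ is of weak type $(p,p)$; condition \eqref{range} holds.
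\end{cor}

\begin{figure}[ht]
\begin{tikzpicture}[x=6cm,y=2cm]
\fill[gray!15] (0,0)--(0.333,-0.667)--(0.5,-0.5)--(1,1)--(1,1.15)--(0,1.15)--cycle;
\draw[->] (0,0)--(1.12,0) node[right]{$1/p$};
\draw[->] (0,-0.8)--(0,1.25) node[left]{$\Re\alpha$};
\draw[very thick] (0,0)--(0.333,-0.667);
\draw[very thick,dashed] (0.333,-0.667)--(0.5,-0.5)--(1,1);
\draw[dotted] (0.333,-0.667)--(0.333,0) node[above]{$\frac1{p_c}$};
\draw[dotted] (0.5,-0.5)--(0.5,0) node[above]{$\frac12$};
\draw[fill=white] (0.333,-0.667) circle (2pt) node[below]{$C$};
\node[left] at (0,0) {$O$};\node[below right] at (0.5,-0.5) {$B$};\node[right] at (1,1) {$A$};
\end{tikzpicture}
\caption{The region \eqref{range} for $n=3$. It contains the open segment $OC$, by Theorem \ref{thm:main}, and no point of the dashed line $CBA$.}
\end{figure}

The proof of Theorem \ref{thm:main} starts from three estimates for the Euclidean light cone, each with an $\eps$-loss: local smoothing, the square function estimate and decoupling. They are stated in Lemma \ref{lem:inputs}. For $n=2$ they come from \cite{BD,GWZ}. For $n\geq3$ the first two are taken from the recent preprints \cite{OA,Te}.

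Most of the work goes into removing the loss. In the spirit of \cite{Ta}, we use the lossy estimates only at a scale determined by the height of a level set. As in \cite{HNS}, the level set may be assumed to be at most one-dimensional. We show that few wave packets can meet such a set at two distant points. This lets us pass through all larger scales with summable errors.

In Section \ref{sec:pre} we relate $M^\alpha_t$ to Stein's means and set up wave packets. Theorem \ref{thm:nec} is proved in Section \ref{sec:nec}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor} from a level set estimate, which is proved in Section \ref{sec:level}.

\section{Spherical means and wave packets}\label{sec:pre}

We write $\la a\ra=1+|a|$. On $\R^n$ we put $D=\sqrt{-\Delta}$ and $Ug(x,t)=\e^{-itD}g(x)$. Points of $\R^{n+1}$ are denoted by $X=(x,t)$ or $Y=(y,\tau)$, and $B_\rho$ is an arbitrary ball of radius $\rho$ in $\R^{n+1}$. We fix $\psi\in C_c^\infty((1/4,4))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/2,2]$. Note that $\nu p_c=n$ and $\nu(p_c-2)=1$.

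The first lemma is the ball model version of an identity of Wang \cite[(3.2)]{W2}.

\begin{lem}\label{lem:ball}
For $f\in C_c^\infty(\Hn)$ put $y=w'/(1+w_0)$ and $g(y)=2^n(1-|y|^2)^{1-n-\alpha}f(w)$, with $g=0$ for $|y|\geq1$. Then
\[
M^\alpha_tf(z)=N^{1-n}\Big(\frac{\cosh t+1}N\Big)^\alpha\fM^\alpha_rg(x),
\]
where $N=\cosh t+z_0$, $x=z'/N$ and $r=(\sinh t)/N$.
\end{lem}

\begin{proof}
We have $w=(1+|y|^2,2y)/(1-|y|^2)$ and $dw=2^n(1-|y|^2)^{-n}dy$. A direct computation gives
\[
\cosh t-[z,w]=N(r^2-|y-x|^2)/(1-|y|^2).
\]
Insert this in \eqref{def} and use the homogeneity of $\chi_+^{\alpha-1}$.
\end{proof}

For $L\ge1$ let $\Omega_L$ be a maximal $L^{-1/2}$-separated subset of $\Sn$, and let
\[
\Gamma_{\omega,L}=\{\xi:\ 1/8\le|\xi|\le8,\ |\xi/|\xi|-\omega|\le2L^{-1/2}\}.
\]
We quote the following results. Part (a) is the rescaled local smoothing theorem \cite{GWZ}, \cite[Theorem 1.1]{OA}. Estimate \eqref{SF} is due to \cite{GWZ} for $n=2$ and to Temur \cite{Te} for $n\geq3$. Estimate \eqref{Dec} is due to Bourgain and Demeter \cite{BD}.

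\begin{lem}\label{lem:inputs}
Let $\eps>0$.

{\rm(a)} If $\widehat g$ is supported in $\{1/8\le|\xi|\le8\}$ and $R\ge1$, then
\begin{equation}\label{LS}
\int_{-R}^R\int_{\R^n}|Ug|^{p_c}\,dx\,dt\le C_\eps R^{1+\eps}\|g\|_{p_c}^{p_c}.
\end{equation}

{\rm(b)} For $\omega\in\Omega_L$ let $F_\omega$ have Fourier support in the $O(1/L)$-neighbourhood of $\{(\xi,-|\xi|):\xi\in\Gamma_{\omega,L}\}$. Then
\begin{align}
\Big\|\sum F_\omega\Big\|_{p_c}&\le C_\eps L^\eps\Big\|\Big(\sum|F_\omega|^2\Big)^{1/2}\Big\|_{p_c},\label{SF}\\
\Big\|\sum F_\omega\Big\|_{\frac{2(n+1)}{n-1}}&\le C_\eps L^\eps\Big(\sum\|F_\omega\|_{\frac{2(n+1)}{n-1}}^2\Big)^{1/2}.\label{Dec}
\end{align}
\end{lem}

For $\omega\in\Sn$ let $y^\perp=y-(y\cdot\omega)\omega$, and define the norm
\[
|Y|_{\omega,L}=\max\{|y\cdot\omega-\tau|,\ L^{-1/2}|y^\perp|,\ L^{-1}|\tau|\}.
\]
It is nonincreasing in $L$, and its unit ball has volume $\sim L^{\nu+1}$. We shall often use the elementary relations
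\begin{gather}
|Y|_{\omega',L}\le C_0a^2|Y|_{\omega,L}\quad\text{if }|\omega-\omega'|\le aL^{-1/2},\ a\geq1,\label{rot}\\
\frac{|y|^2-\tau^2}\tau=2(y\cdot\omega-\tau)+\frac{|y-\tau\omega|^2}\tau.\label{id}
\end{gather}
A function $b$ is \emph{adapted} to $\Gamma_{\omega,L}$ if it is supported there and $|(\omega\cdot\nabla)^j\partial^\beta b|\le C_{j,\beta}L^{|\beta|/2}$. Put $I_b(Y)=\int\e^{i(y\cdot\xi-\tau|\xi|)}b(\xi)\,d\xi$.

\begin{lem}
If $b$ is adapted to $\Gamma_{\omega,L}$, then for every $N$,
\begin{align}
|I_b(Y)|&\lesssim_NL^{-\nu}\la\tau/L\ra^{2N}\la|Y|_{\omega,L}\ra^{-N},\label{K1}\\
|I_b(Y)|&\lesssim_N|\tau|^{-\nu}\la|y|-|\tau|\ra^{-N}\la L^{1/2}|y/\tau-\omega|\ra^{-N}\quad\text{if }|\tau|\gtrsim L.\label{K2}
\end{align}
\end{lem}

\begin{proof}
After rescaling $\Gamma_{\omega,L}$ to unit size, the derivatives of $\tau(|\xi|-\xi\cdot\omega)$ are $O(|\tau|/L)$. Integration by parts then gives \eqref{K1}.

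For \eqref{K2} let $a=L^{1/2}|y/\tau-\omega|$ and $\lambda=|\tau|/L$. If $a\lesssim1$, use stationary phase in the angular variables and then integrate by parts in $|\xi|$. If $a\gg1$, the gradient of the phase has size $|y-\tau\omega|$, so $|I_b|\lesssim_N L^{-\nu}(\lambda a)^{-N}$. This suffices unless $||y|-|\tau||\gg\lambda a^2$. In that case \eqref{id} shows that the radial derivative of the phase is $\gtrsim||y|-|\tau||$ in modulus. Hence $|I_b|\lesssim_N L^{-\nu}\la|y|-|\tau|\ra^{-N}$, which again suffices.
\end{proof}

For $\omega\in\Omega_L$ choose $b_\omega\geq0$ adapted to $\Gamma_{\omega,L}$ with $\int b_\omega\sim L^{-\nu}$ and $\sum b_\omega^2\le1$, with equality for $1/4\le|\xi|\le4$. Fix $s\in\R$. We expand in Fourier series on a box of sides $C\times CL^{-1/2}\times\dots\times CL^{-1/2}$ containing $\Gamma_{\omega,L}$. This produces functions $\phi_T$, $T\in\T(L,s)$, such that
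\[
U\phi_T(X)=c_nL^{\nu/2}I_{b_{\omega_T}}(X-X_T),\qquad X_T=(x_T,s).
\]
Here $\omega_T\in\Omega_L$, and $x_T$ runs through the lattice dual to the box. By Parseval's identity,
\begin{equation}\label{bessel}
\sum_T|\la g,\phi_T\ra|^2\le\|g\|_2^2,\qquad\Big\|\sum_Tc_T\phi_T\Big\|_2^2\le\sum_T|c_T|^2,
\end{equation}
and $\psi(D)g=\sum_T\la\psi(D)g,\phi_T\ra\phi_T$. It will be important that the constants in \eqref{bessel} equal $1$.

We call $T$ a \emph{plank} and write $aT=\{X:|X-X_T|_{\omega_T,L}\le a\}$. For a small constant $c$ we have $|U\phi_T|\gtrsim L^{-\nu/2}$ on $cT$. By \eqref{K2},
\begin{equation}\label{hT}
\|\psi(D)\phi_T\|_1\le C_1h_T,\qquad h_T:=s^\nu L^{-\nu/2},\qquad\text{if }s\ge L.
\end{equation}
Also by \eqref{K2}, the kernel of $\e^{-itD}\psi(D)$ is $O(t^{-\nu}\la|y|-t\ra^{-N})$ for $t\geq1$. In particular its $L^1$ norm is $O(t^\nu)$.

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

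The theorem follows from the three lemmas below, in which $\fm^\alpha$ is assumed to be of weak type $(p,p)$. The test functions are smooth variants of known examples; compare \cite{St,CSWY,NRS,W1}.

If $f(w)=F(w_0)$, polar coordinates about $z$ give
\begin{multline}\label{pol1}
M^\alpha_tf(z)=c_t\int_1^\infty\chi_+^{\alpha-1}(\cosh t-\sigma)(\sigma^2-1)^{\frac{n-2}2}\\
\times\int_{\Sn}F\big(\sigma z_0+\sqrt{\sigma^2-1}\,z'\cdot\omega\big)\,d\omega\,d\sigma.
\end{multline}
If $f(\cosh\rho,\omega\sinh\rho)=f_0(\rho)\Psi(\omega)$ and $z=(\cosh a,e\sinh a)$ with $e\in\Sn$, polar coordinates about $\mathbf 0$ give
\begin{equation}\label{pol2}
M^\alpha_tf(z)=c_t(\sinh a)^{\alpha-1}\int f_0(\rho)(\sinh\rho)^{\alpha+n-2}J(e,b)\,d\rho,
\end{equation}
where
\[
b=\frac{\cosh a\cosh\rho-\cosh t}{\sinh a\sinh\rho},\qquad J(e,b)=\int_{\Sn}\chi_+^{\alpha-1}(e\cdot\omega-b)\Psi(\omega)\,d\omega.
\]
The function $J$ is smooth for $|b|<1$. Fix a small $c>0$. Let $0\le\theta_\eps\le1$ be smooth, supported in $[\eps,2c]$ and equal to $1$ on $[2\eps,c]$.

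\begin{lem}\label{n1}
We have $\Re\alpha>1-n+n/p$.
\end{lem}

\begin{proof}
Choose a smooth $\Psi$ with $J(e_1,0)\ne0$, and let $f_0(\rho)=\rho^{1-n-\alpha}\theta_\eps(\rho)/\log(1/\rho)$. If $\Re\alpha\le1-n+n/p$, then $\|f\|_p\lesssim1$ uniformly in $\eps$. Take $t=a\in[1,2]$, so that $b=O(\rho)$. The integral in \eqref{pol2} equals
\[
\int\big(J(e,0)+O(\rho)\big)\frac{\theta_\eps(\rho)\,d\rho}{\rho\log(1/\rho)}.
\]
As $\eps\to0$ its modulus tends to infinity, uniformly for $e$ near $e_1$. This contradicts the weak type bound.
\end{proof}

\begin{lem}\label{n2}
We have $\Re\alpha\ge-(n-1)/p$.
\end{lem}

\begin{proof}
Choose $\varphi\in C_c^\infty(\R)$ with $\int\chi_+^{\alpha-1}\varphi\neq0$, and let $F(\sigma)=\varphi((\cosh1-\sigma)/\eps)$. Then $\|f\|_p\lesssim\eps^{1/p}$. Substitute $z'=\eps\zeta$ and $\sigma=\cosh1-\eps v$ in \eqref{pol1}. As $\eps\to0$, $\eps^{-\alpha}M^\alpha_1f(z)$ converges, uniformly for $|\zeta|\le1$, to a nonzero multiple of
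\[
\int\chi_+^{\alpha-1}(v)\int_{\Sn}\varphi(v-\zeta\cdot\omega\sinh1)\,d\omega\,dv.
\]
This is continuous in $\zeta$ and nonzero at $0$. Hence $\fm^\alpha f\gtrsim\eps^{\Re\alpha}$ on a set of measure $\sim\eps^n$. The weak type bound gives $\eps^{\Re\alpha+n/p}\lesssim\eps^{1/p}$.
\end{proof}

\begin{lem}
We have $\Re\alpha>1/p-\nu$.
\end{lem}

\begin{proof}
By Lemmas \ref{n1} and \ref{n2}, $\Re\alpha>-\nu$. Take $\Psi=1$. Since $\chi_+^{\alpha-1}*\chi_+^{\nu-1}=\chi_+^{\alpha+\nu-1}$, as $b\to1^-$ we have
\begin{align*}
J(e,b)&=|\mathbb S^{n-2}|\int\chi_+^{\alpha-1}(s-b)(1-s^2)_+^{\nu-1}ds\\
&=C_\alpha(1-b)^{\alpha+\nu-1}(1+O(1-b)),\qquad C_\alpha\neq0.
\end{align*}
Let $f_0(1+v)=v^{-\alpha-\nu}\theta_\eps(v)/\log(1/v)$. If $\Re\alpha\le1/p-\nu$, then $\|f\|_p\lesssim1$. For $a\in[2,3]$, $t=a-1$ and $\rho=1+v$,
\[
1-b=\frac{\cosh t-\cosh(t-v)}{\sinh a\sinh\rho}=c(a)v(1+O(v)),\qquad c(a)\sim1.
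\]
By \eqref{pol2}, $|M^\alpha_tf(z)|\gtrsim\log\log(1/\eps)$ for all such $z$ when $\eps$ is small. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In Lemma \ref{lem:ball} the Euclidean centre $x$ moves with $t$. We therefore need more than a Euclidean maximal inequality, namely the following trace inequality.

\begin{prop}\label{prop:trace}
Let $p_c<p<\infty$ and $\Re\alpha=-(n-1)/p$. Let $\mu$ be a Borel measure on $\R^n\times(0,\infty)$ with $\mu(B_\rho)\le\rho^n$ for all balls. Then
\[
\int|\fM^\alpha_tg(x)|^p\,d\mu(x,t)\le C_{\alpha,p}\|g\|_p^p,\qquad g\in C_c^\infty(\R^n).
\]
\end{prop}

It rests on a level set estimate at unit frequency, which is proved in Section \ref{sec:level}. For $E\subset\R^{n+1}$ and $R\in\{1,2,4,\dots\}$ write $E_R=E\cap\{R\le t<2R\}$.

\begin{prop}\label{prop:level}
Let $p>p_c$ and $0<\gamma\le1$. Let $f\in L^2(\R^n)$ with $|f|\le1$, and let $E$ be a $1$-separated subset of $\{(x,t):t\ge1,\ |U\psi(D)f(x,t)|\ge\gamma t^\nu\}$. Then
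\begin{gather}
\sum_RR^{n-1}\#E_R\le C_p\gamma^{-p}\|f\|_2^2,\label{lev1}\\
\#(E_R\cap B_\rho)\le C\gamma^{-n-6}\rho\qquad(1\le\rho\le R).\label{lev2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
We have $\fM^\alpha_t=m(tD)$, where $m(\lambda)$ is a constant multiple of $\lambda^{1-\alpha-n/2}J_{n/2+\alpha-1}(\lambda)$; see \cite{St}. The function $m$ is even and smooth. For $\lambda\geq1/2$ it equals $\sum_\pm\e^{\pm i\lambda}a_\pm(\lambda)$, with symbols $a_\pm$ of order $(n-1)/p-\nu$.

Let $\sum_{j\in\Z}\beta(2^{-j}\lambda)=1$ with $\beta$ smooth and supported in $[1/2,2]$. The sum of $m(tD)\beta(2^{-j}D)g$ over $2^jt<1$ is dominated by the Poisson integral of $|g|$. Carleson's embedding theorem takes care of this part.

For $\lambda\ge1$, Fourier inversion gives
\[
a_\pm(\lambda v)\beta(v)=\lambda^{\frac{n-1}p-\nu}\psi(v)^2\int\widetilde a_\pm(\lambda,\sigma)\e^{i\sigma v}d\sigma,\qquad|\widetilde a_\pm(\lambda,\sigma)|\lesssim_N\la\sigma\ra^{-N}.
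\]
Put $f_j=2^{j(n-1)/p}\e^{i\sigma2^{-j}D}\psi(2^{-j}D)g$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_j2^{-j(n-1)}\|f_j\|_p^p\lesssim\la\sigma\ra^{C}\|g\|_p^p$. The two signs are exchanged by complex conjugation. It therefore suffices to prove, for arbitrary $f_j$, that
\begin{equation}\label{vec}
\int\Big(\sum_j|V_jf_j|\Big)^pt^{n-1}d\mu\lesssim\sum_j2^{-j(n-1)}\|f_j\|_p^p,
\end{equation}
where $V_jf=\one_{\{2^jt\ge1\}}(2^jt)^{-\nu}U\psi(2^{-j}D)f$.

Neither the operator nor the measures in \eqref{vec} depend on $p$, and the range $p>p_c$ is open. By the Marcinkiewicz theorem we may thus assume $|f_j|\le\one_{A_j}$, and replace the right side by $S=\sum_j2^{-j(n-1)}|A_j|$. Then $|V_jf_j|\lesssim1$.

Fix $p_1\in(p_c,p)$. Let $\mathcal Q_{j,l}$ be the set of dyadic cubes $Q\subset\{t\ge2^{-j}\}$ of side $\ell(Q)=2^{-j}$ with $2^{-l}<\sup_Q|V_jf_j|\le2^{1-l}$; here $l\ge-C$. Each such cube lies in one dyadic layer $\{t_Q\le t<2t_Q\}$. We split the cubes into $2^{n+1}$ separated classes, choose a point in each cube and rescale. Proposition \ref{prop:level} then gives
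\begin{equation}\label{cubes}
\sum_j\sum_{Q\in\mathcal Q_{j,l}}t_Q^{n-1}\ell(Q)^n\lesssim2^{lp_1}S.
\end{equation}
It also shows that, for $j'>j$, a cube of $\mathcal Q_{j,l}$ contains at most $C2^{l(n+6)}2^{j'-j}$ cubes of $\mathcal Q_{j',l}$.

Restrict $j$ to a residue class modulo $C'\la l\ra$, with $C'$ a large integer, and let $\mathcal Q$ be the union of the corresponding $\mathcal Q_{j,l}$. Since $n>1$, every $Q\in\mathcal Q$ satisfies
\[
\sum_{Q'\in\mathcal Q,\ Q'\subsetneq Q}\ell(Q')^n\le\tfrac12\ell(Q)^n.
\]
Nested cubes have the same $t_Q$, and $\mu(Q)\lesssim\ell(Q)^n$. Hence, by \eqref{cubes}, the set where $\sum_{\mathcal Q}\one_Q\ge i$ has $t^{n-1}d\mu$-measure $\lesssim2^{-i}2^{lp_1}S$. It follows that
\[
\Big\|\sum_j|V_jf_j|\Big\|_{L^p(t^{n-1}d\mu)}\lesssim\sum_{l\ge-C}2^{-l}\la l\ra2^{lp_1/p}S^{1/p}\lesssim S^{1/p}.\qedhere
\]
\end{proof}

We return to $\Hn$, with $p$ and $\alpha$ as in Theorem \ref{thm:main}. Put $\fm^\alpha_kf=\sup_{k<t\le k+1}|M^\alpha_tf|$ and $\kappa=n-1-2n/p$. Note that $\kappa>0$.

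\begin{lem}\label{lem:shell}
Let $Z,W\gtrsim1$ with $ZW=\e^k$, and let $f$ be supported in $\{w_0\sim W\}$. Then
\[
\|\fm^\alpha_kf\|_{L^p(\{z_0\sim Z\})}\lesssim\e^{-(n-1)k/p}Z^{-\kappa}\|f\|_p.
\]
\end{lem}

\begin{proof}
Let $t(z)\in(k,k+1]$ be measurable, and use the notation of Lemma \ref{lem:ball}. Then $N\sim\e^k$ and $|x|,r\le1$. Let $\mu$ be the image of $\one_{\{z_0\sim Z\}}dz$ under $z\mapsto(x,r)$. We have
\[
1+|x|^2-r^2=\frac{2z_0}N\sim Z\e^{-k},\qquad\zeta:=\frac{z'}{z_0}=\frac{2x}{1+|x|^2-r^2},\qquad|\zeta|<1.
\]
So the condition $(x,r)\in B_\rho$ confines $\zeta$ to a set of diameter $\lesssim\rho\e^k/Z$. Since $dz=z_0^{n+1}d\zeta$, we get $\mu(B_\rho)\lesssim\e^{nk}Z\rho^n$.

On the support of $g$ we have $1-|y|^2\sim1/W$. Hence $\|g\|_p\sim W^{n-1-(2n-1)/p}\|f\|_p$. By Lemma \ref{lem:ball} and Proposition \ref{prop:trace}, the norm in question is
\[
\lesssim\e^{(1-n)k}(\e^{nk}Z)^{1/p}W^{n-1-(2n-1)/p}\|f\|_p=\e^{-(n-1)k/p}Z^{-\kappa}\|f\|_p.\qedhere
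\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Following \cite{WY,W2}, we decompose according to height in the upper half-space model, where
\[
\cosh d\big((v,h),(v',h')\big)=\frac{|v-v'|^2+h^2+h'^2}{2hh'}.
\]
For $a,b\in\Z$ let $S_a=\{\e^a\le h<\e^{a+1}\}$. Using a smooth partition of unity, write $f=\sum f_b$ with $h\sim\e^b$ on the support of $f_b$. Put $\ell=\e^{(a+b+k)/2}$. If $(v,h)\in S_a$ is within distance $k+1$ of $(v',h')\in\operatorname{supp}f_b$, then $|v-v'|+\e^a+\e^b\lesssim\ell$. In particular $\fm^\alpha_kf_b=0$ on $S_a$ unless $k+b-a\ge-C$.

Split $f_b$ smoothly into pieces supported in $|v'-v_0|\lesssim\ell$, where $v_0\in\ell\Z^{n-1}$. On $S_a$ the maximal function of such a piece is supported in $|v-v_0|\lesssim\ell$, and these regions have bounded overlap. Move $(v_0,\ell)$ to $\mathbf 0$ by an isometry. Then Lemma \ref{lem:shell} applies with $Z=\ell\e^{-a}$ and $W=\ell\e^{-b}$. Summing $p$-th powers over $v_0$, we obtain
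\[
\|\fm^\alpha_kf_b\|_{L^p(S_a)}\lesssim\e^{-(n-1)k/p}\,\e^{-\kappa(k+b-a)/2}\,\one_{\{k+b-a\ge-C\}}\|f_b\|_p.
\]
Young's inequality on $\Z$ gives \eqref{decay}. Summation in $k$ shows that $\fm^\alpha$ is bounded.

To see that \eqref{decay} is optimal, choose $\varphi\in C_c^\infty((1/2,2))$ such that
\[
\int\chi_+^{\alpha-1}(1-v)v^{n-2}\int_{\Sn}\varphi\big(v(z_0+z'\cdot\omega)\big)\,d\omega\,dv
\]
is nonzero at $z=\mathbf 0$. Let $t=k+1$ and $f(w)=\varphi(w_0/\cosh t)$. By \eqref{pol1}, $M^\alpha_tf(z)$ converges to this continuous function as $k\to\infty$, uniformly near $\mathbf 0$. Thus $\|\fm^\alpha_kf\|_p\gtrsim1$, while $\|f\|_p\sim\e^{(n-1)k/p}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:nec} it remains to show that \eqref{range} implies boundedness. For $p\le2$ this is El Kohen's theorem. For $p>2$ and $\Re\alpha=A_n(p)$, condition \eqref{range} forces $p>p_c$, and Theorem \ref{thm:main} applies.

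If $p>2$ and $\Re\alpha>A_n(p)$, choose a real $\beta$ with $A_n(p)<\beta<\Re\alpha$. Then $\fm^\beta$ is bounded by \cite[Theorem 2]{W2}. The identity $\chi_+^{\alpha-1}=\chi_+^{\alpha-\beta-1}*\chi_+^{\beta-1}$ gives
\[
|M^\alpha_tf|\lesssim\fm^\beta f\cdot|c_t|\int_1^{\cosh t}(\cosh t-\sigma)^{\Re\alpha-\beta-1}(\sigma-1)^\beta(\sigma^2-1)^{\frac{n-2}2}d\sigma.
\]
The right side is $\lesssim\fm^\beta f$, because $\beta>-n/2$.
\end{proof}

\section{Proof of Proposition \ref{prop:level}}\label{sec:level}

In this section $\eta>0$ is small. It will be fixed, depending only on $n$, after Lemma \ref{lem:tan}. We write $a\lx b$ if $a\le C_\eta L^{C\eta}b$, where $C$ depends only on $n$. For $E\subset\R^n\times[s-L,s]$ let
\[
\T(L,s;E)=\{T\in\T(L,s):L^\eta T\cap E\ne\emptyset\}.
\]
A point lies in $L^\eta T$ for $\lx1$ planks of each direction. Hence $\#\T(L,s;E)\lx L^\nu\#E$.

\subsection{An estimate at one scale}
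We first bound the wave on $E$ by the energy of the packets that meet $E$. The loss depends on $L$ but not on the time $s$.

\begin{lem}\label{lem:base}
Let $f\in L^2$, $|f|\le1$, $s\ge L^2$ and $c_T=\la\psi(D)f,\phi_T\ra$. If $E\subset\R^n\times[s-L,s]$ is finite and $1$-separated, then for every $\eps>0$,
\[
\sum_{X\in E}|U\psi(D)f(X)|^{p_c}\le C_\eps L^\eps s\sum_{T\in\T(L,s;E)}|c_T|^2+CL^{-1}s^n\#E.
\]
\end{lem}

\begin{proof}
In this proof only, $\lx$ hides factors $C_\eps L^{C\eps}$. The part of $L^\eta T$ with $s-L\le t\le s$ has diameter $O(L)$. So we may assume $E\subset[0,L]^n\times[s-L,s]$, and then $|x_T|\lesssim L$ for $T\in\T(L,s;E)$. By \eqref{K1} and \eqref{hT}, the other planks contribute $O(L^{-1}s^\nu)$ at each point of $E$.

Let $h=s^\nu L^{-\nu/2}$. Split $\T(L,s;E)$ into one family with $|c_T|\le C_\eps L^{-\nu}h$ and $O(\log L)$ families with $|c_T|\sim\sigma h$, where $C_\eps L^{-\nu}\le\sigma\lesssim1$. For one such family $\T$ put
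\[
F=\varphi((t-s)/L)\sum_{T\in\T}c_TU\phi_T,
\]
where $\varphi\geq1$ on $[-1,0]$ and $\widehat\varphi\in C_c^\infty$. As $F$ has bounded Fourier support, $\sum_E|F|^{p_c}\lesssim\|F\|_{p_c}^{p_c}$. It suffices to show
\begin{equation}\label{Fgoal}
\|F\|_{p_c}^{p_c}\lx s\sum_{\T}|c_T|^2.
\end{equation}
For the first family this follows from $\|F\|_\infty\lesssim(s/L)^\nu$ and $\|F\|_2^2\lesssim L\sum|c_T|^2$.

For the other families, \eqref{SF} and \eqref{K1} give
\[
\|F\|_{p_c}^{p_c}\lx\sigma^{p_c}(s/L)^n\int\Big(\sum_\T\la|X-X_T|_{\omega_T,L}\ra^{-N}\Big)^{p_c/2}dX.
\]
Since $\#\T\lesssim L^n$, the tails outside $L^\eps T$ are negligible for large $N$. So \eqref{Fgoal} reduces to
\begin{equation}\label{kak}
\int\Big(\sum_\T\one_{L^\eps T}\Big)^{p_c/2}\lx\sigma^{2-p_c}L^{\nu+1}\#\T.
\end{equation}

For $S\geq L^2$ define the plate
\[
P_T(S)=\{-\rho e:\ e\in\Sn,\ |e-\omega_T|\le L^{2\eps-1/2},\ |\rho+x_T\cdot e-S|\le L^{4\eps}\},
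\]
of measure $\lx S^{n-1}L^{-\nu}$. Let $|Y|_{\omega_T,L}\le L^\eps$. At time $s-S$ the wave $U\phi_T(\cdot-Y)$ is $O(L^{\nu/2}S^{-\nu})$, and it is concentrated on $P_T(S)$ up to rapidly decaying tails. This follows from \eqref{K2}, \eqref{rot} and $|\rho e+v|=\rho+v\cdot e+O(|v|^2/\rho)$. In the same way $\psi(D)\phi_T$ is concentrated on $P_T(s)$.

We estimate the overlap of the plates $P_T(L^2)$ by C\'ordoba's method \cite{Co}. Suppose $T,T'\in\T$ have the same direction $\omega$ and that these two plates meet. Put $v=x_{T'}-x_T$ and $w(T,T')=1+L^{-1/2}|v^\perp|$. For $e$ in the cap defining the plates,
\[
v\cdot e=v\cdot\omega+v^\perp\cdot e+O(L^{4\eps}),
\]
and $|v\cdot e|\lx1$ on the intersection. It follows that
\[
|P_T(L^2)\cap P_{T'}(L^2)|\lx L^{3\nu}/w(T,T'),
\]
and that $|v\cdot e|\lx w(T,T')$ on the whole cap.

Fix $T$ and $W\geq1$. By the last bound, the plates $P_{T'}(s)$ of all such $T'$ with $w(T,T')\le W$ lie in one set $P$ of measure $\lx Wh^2$. Each of these $T'$ satisfies $|\la\psi(D)(f\one_P),\phi_{T'}\ra|\gtrsim\sigma h$. By \eqref{bessel} and $|f|\le1$, there are $\lx W\sigma^{-2}$ of them.

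Only $\lx1$ directions occur among the plates through a given point. Summing over dyadic $W$, we get $\int(\sum\one_{P_T(L^2)})^2\lx\sigma^{-2}L^{3\nu}\#\T$. As $2<p_c\le4$, H\"older's inequality yields
\begin{equation}\label{cord}
\int\Big(\sum_\T\one_{P_T(L^2)}\Big)^{p_c/2}\lx\sigma^{2-p_c}L^{3\nu}\#\T.
\end{equation}

Finally, cover each $L^\eps T$ by $\lx1$ sets $cT+Y$ with $|Y|_{\omega_T,L}\le L^\eps$. Select one such $Y_T$ for each $T$. Apply \eqref{LS} to $\sum\pm L^{\nu/2}U\phi_T(\cdot-Y_T)$, with initial time $s-L^2$ and $R=2L^2$. Khintchine's inequality and \eqref{cord} give
\[
\int\Big(\sum_\T\one_{cT+Y_T}\Big)^{p_c/2}\lx L^2L^{-n}\sigma^{2-p_c}L^{3\nu}\#\T.
\]
Since $2-n+3\nu=\nu+1$, this proves \eqref{kak}.
\end{proof}

\subsection{Counting tangent planks}
The link between decoupling and tangencies of spheres goes back to Wolff \cite{Wo}; see Maldague and Ortiz \cite{MO} for well-spaced circles. The frequency decomposition in the next lemma is of the kind used in \cite{GWZ,GG}. Put $q=2(n+1)/(n+3)$, the exponent dual to that in \eqref{Dec}. Then $n-1=(n+3)(q-1)$.

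\begin{lem}\label{lem:plank}
Let $\ell\ge1$, and let $Z\subset\R^{n+1}$ be a finite set such that
\[
\#(Z\cap B_\rho)\le\Delta\rho\max\{1,\rho\ell^{-1/2}\}\qquad(\rho\geq1).
\]
Put $m(X,\omega)=\#\{X'\in Z:|X-X'|_{\omega,\ell}\le1\}$. Then
\[
\sum_{X\in Z}\int_{\Sn}m(X,\omega)^{q-1}d\omega\le C_\eps\ell^\eps\Delta^{q-1}\#Z.
\]
\end{lem}

\begin{proof}
We may assume that $\ell$ is large. Let $\mu$ be the counting measure on $Z$. Choose $\Phi_\omega\ge0$ with $\|\Phi_\omega\|_1\lesssim1$, with $\Phi_\omega\ge\ell^{-\nu-1}$ on $\{|Y|_{\omega,\ell}\le2\}$, and with Fourier support in
\[
\{(\xi,\tau):|\xi|\le1,\ |\xi^\perp|\le\ell^{-1/2},\ |\tau+\xi\cdot\omega|\le\ell^{-1}\}.
\]
Then $\mu*\Phi_\omega(X+Y)\ge\ell^{-\nu-1}m(X,\omega)$ for $|Y|_{\omega,\ell}\le1$. Hence
\[
\sum_{X\in Z}m(X,\omega)^{q-1}\lesssim\ell^{(\nu+1)(q-1)}\|\mu*\Phi_\omega\|_q^q.
\]
Decompose $\mu$ into Littlewood--Paley pieces $\mu_\rho$ of frequency $\sim1/\rho$, where $1\lesssim\rho\le\ell/100$, and one last piece of frequency $\lesssim1/\ell$, for which we put $\rho=\ell$. Bounding the $L^1$ and $L^\infty$ norms gives
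\begin{equation}\label{murho}
\|\mu_\rho\|_q^q\lesssim\big(\Delta\rho^{-n}\max\{1,\rho\ell^{-1/2}\}\big)^{q-1}\#Z.
\end{equation}
For the last piece Young's inequality suffices, since $\nu+1-n+1/2\le0$.

For the other pieces, $|\xi|\sim1/\rho$ and $||\tau|-|\xi||\lesssim\rho/\ell$ on the support of $\widehat{\mu_\rho}\widehat{\Phi_\omega}$. Split $\mu_\rho$ smoothly into pieces $\mu_{\rho,\sigma}$ with $||\tau|-|\xi||\sim\sigma^2/\rho$. Here $\sigma$ is dyadic,
\[
(\rho/\ell)^{1/2}\le\sigma\lesssim\min\{1,\rho\ell^{-1/2}\},
\]
and $\sim$ is replaced by $\lesssim$ for the smallest $\sigma$. Split further into pieces $\mu_{\rho,\sigma,e}$ with $|\xi/|\xi|-e|\lesssim\sigma$, where $e$ runs through a $\sigma$-net. These cutoffs have uniformly integrable kernels. Apply \eqref{Dec} to each half of the double cone, then H\"older's inequality and duality. This gives
\[
\sum_e\|\mu_{\rho,\sigma,e}\|_q^q\lesssim\ell^\eps\sigma^{-(n-1)(1-q/2)}\|\mu_\rho\|_q^q=\ell^\eps\sigma^{-2(q-1)}\|\mu_\rho\|_q^q.
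\]

The function $\mu_{\rho,\sigma,e}*\Phi_\omega$ vanishes unless $\omega$ is within $O(\sigma)$ of $\pm e$. For a fixed frequency in the support of the cutoff, the set $\{\omega:|\tau+\xi\cdot\omega|\le1/\ell\}$ has measure $\lesssim\sigma^{n-3}\rho/\ell$. These two facts give an $L^1$ bound and an $L^2$ bound for convolution with $\Phi_\omega$ composed with a slightly wider cutoff. Interpolating, we get
\[
\int\|\mu_{\rho,\sigma,e}*\Phi_\omega\|_q^q\,d\omega\lesssim\sigma^{n-1}\Big(\frac\rho{\ell\sigma^2}\Big)^{q-1}\|\mu_{\rho,\sigma,e}\|_q^q.
\]
For each $\omega$ only $O(1)$ values of $e$ contribute. Therefore
\[
\ell^{(\nu+1)(q-1)}\int\|\mu_{\rho,\sigma}*\Phi_\omega\|_q^q\,d\omega\lesssim\ell^\eps(\sigma^{n-1}\ell^\nu\rho)^{q-1}\|\mu_\rho\|_q^q.
\]
We have $(\sigma\ell^{1/2}/\rho)^{n-1}\lesssim\min\{1,\ell^{1/2}/\rho\}$. So by \eqref{murho} the right side is $\lesssim\ell^\eps\Delta^{q-1}\#Z$. There are $O(\log^2\ell)$ pairs $(\rho,\sigma)$, and the lemma follows.
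\end{proof}

We say that $T\in\T(L,s)$ is \emph{tangent to} $X'=(x',t')$ \emph{at} $X=(x,t)$ if $X\in L^\eta T$ and
\[
|t-t'|\ge L^{1-10\eta},\quad\big||x-x'|-|t-t'|\big|\le L^{10\eta},\quad\Big|\frac{x-x'}{t-t'}-\omega_T\Big|\le L^{10\eta-1/2}.
\]
Thus $T$ lies along the light cone with vertex $X'$. In a cube of side $L$ there can be about $L^\nu$ such planks. The next lemma gains a power of $L$ when $X$ is confined to a one-dimensional set.

\begin{lem}\label{lem:tan}
There is $\delta=\delta(n)\in(0,1)$ with the following property. Let $E\subset\R^n\times[s-L,s]$ be finite, with $\#(E\cap B_\rho)\le L^\eta\rho$ for $1\le\rho\le L$. Then there is $\BB\subset\T(L,s;E)$ such that

{\rm(a)} $\#\BB\lx L^{\nu-\delta}\#E$;

{\rm(b)} for every $X'\in\R^{n+1}$ and every cube $Q$ of side $L$, the number of planks $T\notin\BB$ tangent to $X'$ at some point of $E\cap Q$ is $\lx L^{\nu-\delta}$.
\end{lem}

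\begin{proof}
We may assume that $L$ is large. By tiling, we may also assume that $E$ lies in one cube $Q$ of side $L$.

\emph{Step 1: choice of an intermediate scale.} Let $K_0\sim L^{1/(120n)}$ be a power of $2$. For $X\in E$ let $n_\rho(X)$ be the number of points of $E$ in the dyadic cube of side $\rho$ containing $X$. Let $K(X)$ maximize $n_\rho(X)\rho^{-3/4}$ over dyadic $\rho\in[K_0,L^{1/2}]$.

Split $E$ into $O(\log^2L)$ classes, on each of which $K(X)=K$ and $n_K(X)\sim M$. It is enough to treat one class $E'$. Let $Z$ contain one point of $E'$ from each dyadic $K$-cube meeting $E'$; we call it the representative of that cube. Then $M\#Z\lesssim\#E$ and $M\gtrsim(K/K_0)^{3/4}$. We claim that
\begin{equation}\label{Zcount}
\#(Z\cap B_\rho)\lx K^{1/3}\,\frac\rho K\max\Big\{1,\frac\rho{(LK)^{1/2}}\Big\}\qquad(\rho\ge K).
\end{equation}
For $\rho\le L^{1/2}$, the choice of $K$ gives the better bound $C(\rho/K)^{3/4}$. Let $\rho>L^{1/2}$. If $K\ge K_0^9$, then $M\gtrsim K^{2/3}$, and the count is $\lx\rho/M\lesssim K^{1/3}\rho/K$. If $K<K_0^9$, the count is
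\[
\lx\min\{\rho,\ (\rho L^{-1/2})^{n+1}L^{3/8}\}\le\rho^2L^{-\frac12-\frac1{8n}}\lesssim\rho^2L^{-1/2}K^{-3/2}.
\]
Here we took the geometric mean with weights $1-1/n$ and $1/n$. This proves \eqref{Zcount}.

\emph{Step 2: the exceptional planks.} Let $C_2=C_2(n)$ be large. Call $(X,\omega)\in Z\times\Sn$ \emph{heavy} if more than $K^{2/5}$ points $X''\in Z$ satisfy $|X-X''|_{\omega,L/K}\le L^{C_2\eta}K$. Apply Lemma \ref{lem:plank} to $(L^{C_2\eta}K)^{-1}Z$ with $\ell=L/K$. By \eqref{Zcount} we may take $\Delta\lx K^{1/3}$. Hence
\[
\sum_{X\in Z}|\{\omega:(X,\omega)\text{ is heavy}\}|\lx K^{-(q-1)/15}\#Z.
\]
Put $T$ in $\BB$ if $L^\eta T$ contains a point of $E'$ whose representative $X$ has the following property: $(X,\omega)$ is heavy for all $\omega$ with $|\omega-\omega_T|\le L^{-1/2}$. Then
\[
\#\BB\lx ML^\nu K^{-(q-1)/15}\#Z\lesssim L^\nu K_0^{-(q-1)/15}\#E.
\]

\emph{Step 3: the remaining planks.} Fix $X'$ and let $H=L+\operatorname{dist}(X',Q)$. Let $E''$ be the set of points of $E'$ at which some $T\notin\BB$ is tangent to $X'$. For $X\in E''$ put $e(X)=(x-x')/(t-t')$. On $E''$ we have $H\lx|t-t'|\lesssim H$, and so
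\begin{equation}\label{ee}
\big||e(X)|-1\big|\lx1/H,\qquad|e(X_1)-e(X_2)|\lx|X_1-X_2|/H.
\end{equation}
Let $k\in\{1,K\}$, $X_1,X_2\in E''$ and $|\omega-e(X_1)|\lx L^{-1/2}$. We claim that
\begin{equation}\label{same}
|e(X_1)-e(X_2)|\lx(Lk)^{1/2}/H\quad\Longrightarrow\quad|X_1-X_2|_{\omega,L/k}\lx k.
\end{equation}
By \eqref{rot} we may take $\omega=e(X_1)/|e(X_1)|$. For $i=1,2$ we then have $|e(X_i)-\omega|\lx(Lk)^{1/2}/H$, and hence $|e(X_i)\cdot\omega-1|\lx1/H+Lk/H^2\lesssim k/H$. Multiplying by $|t_i-t'|$ gives
\[
|(x_i-x')^\perp|\lx(Lk)^{1/2},\qquad|(x_i-x')\cdot\omega-(t_i-t')|\lx k.
\]
Since $|t_1-t_2|\le L$, \eqref{same} follows.

By \eqref{ee}, the set $e(E'')$ is covered by $\lx(L/K)^\nu$ balls of radius $(LK)^{1/2}/H$. Fix one ball, and a point $X_1\in E''$ with $e(X_1)$ in it. By the definition of $E''$, there is $\omega$ with $|\omega-e(X_1)|\lx L^{-1/2}$ that does not form a heavy pair with the representative of $X_1$. Use \eqref{same} with $k=K$. If $C_2$ is large enough, it shows that the points of $E''$ mapped into this ball lie in at most $K^{2/5}$ dyadic $K$-cubes.

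Now fix one $K$-cube and a point $X_1\in E''$ in it. Since $K\le L^{1/2}$, we can use \eqref{ee} and \eqref{same} with $k=1$. They show that every plank tangent to $X'$ at a point of $E''$ in this cube satisfies $|\omega_T-e(X_1)|\lx L^{-1/2}$ and $|X_T-X_1|_{\omega_T,L}\lx1$. There are $\lx1$ such planks.

The total is therefore $\lx K^{2/5}(L/K)^\nu\le L^\nu K_0^{-1/10}$. The lemma holds with $\delta=(q-1)/(1800n)$.
\end{proof}

We now fix $\eta=\eta(n)$ so small that each of the finitely many factors $L^{C\eta}$ occurring below is at most $L^{\delta/2}$.

\subsection{Passing to larger scales}
Fix an integer $J$ with $J^\eta\ge32C_0$, where $C_0\geq1$ is the constant in \eqref{rot}. Let $L_0$ be large. In this subsection $E$ is a finite set with
\begin{equation}\label{sparse}
\#(E_R\cap B_\rho)\le L_0^\eta\rho\qquad(1\le\rho\le R),
\end{equation}
and we consider only dyadic $R\ge(JL_0)^2$. The \emph{scales} of $R$ are the numbers $L=J^{-i}R\geq L_0$, $i=0,1,\dots$. The smallest one is denoted by $L_R$, so $L_0\le L_R<JL_0$. A \emph{plank of level} $R$ is an element of some $\T(L,s)$, where $L$ is a scale of $R$ and $R\le s\le3R$.

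We first prune $E_R$. For a random $a\in[0,R]$, a given point has $\operatorname{dist}(t,a+L\Z)<L^{1-\eta}$ for some scale $L$ with probability $O(L_0^{-\eta})$. Fix $a$ for which at most half of $E_R$ has this property, and discard those points. The remaining points lie in two intervals of the grid $a+R\Z$. We keep the points in the more populated interval $[s_R-R,s_R]$. At least a quarter of $E_R$ survives, and we still call it $E_R$.

Put $w_R=R^{n-1}\#E_R$ and
\[
\T_R=\T(R,s_R;E_R)\setminus\BB,
\]
where $\BB$ is given by Lemma \ref{lem:tan} for $E_R$ and $L=R$. For an interval $I$ of the grid $a+L\Z$, let $s_I$ be its right endpoint and $E_I=E_R\cap\{t\in I\}$. If $E_I\neq\emptyset$, then $R\le s_I\le3R$. Define
\[
\mathcal E_L(g)=\sum_{|I|=L}\ \sum_{T\in\T(L,s_I;E_I)}|\la\psi(D)g,\phi_T\ra|^2.
\]

\begin{lem}\label{lem:mono}
Let $g\in L^2$, and suppose that $|\la\psi(D)g,\phi_T\ra|\le2C_1h_T$ for all planks of level $R$. Then
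\[
\mathcal E_{L_R}(g)\le\sum_{T\in\T_R}|\la\psi(D)g,\phi_T\ra|^2+CL_0^{-\delta/2}w_R.
\]
\end{lem}

\begin{proof}
Write $c_T=\la\psi(D)g,\phi_T\ra$. Let $I\subset I'$ be grid intervals at consecutive scales $L$ and $L'=JL$, and put
\[
g_I=\sum_{T'\in\T(L',s_{I'};E_I)}c_{T'}\phi_{T'}.
\]
Let $T\in\T(L,s_I;E_I)$ and $X\in E_I\cap L^\eta T$. Suppose that $T'\in\T(L',s_{I'})$ does not occur in $g_I$, and that $\la\phi_{T'},\phi_T\ra\ne0$. Then $|\omega_T-\omega_{T'}|\le4L^{-1/2}$. By \eqref{rot},
\[
|X-X_T|_{\omega_{T'},L'}\le16C_0L^\eta\le L'^\eta/2,
\]
and therefore $|X_T-X_{T'}|_{\omega_{T'},L'}\geq L'^\eta/2$. Apply \eqref{K1} to the product of the two symbols and sum over such $T'$. This gives $c_T=\la g_I,\phi_T\ra+O(L^{-N}h_T)$. Using both inequalities in \eqref{bessel}, we obtain
\[
\sum_{T\in\T(L,s_I;E_I)}|c_T|^2\le\sum_{T'\in\T(L',s_{I'};E_I)}|c_{T'}|^2+CL^{-1}R^{n-1}\#E_I.
\]

Sum this over the $J$ intervals $I\subset I'$. If $T'$ is counted more than once, then $L'^\eta T'$ contains points $X,X'\in E_{I'}$ with $|t-t'|\ge L^{1-\eta}\geq L'^{1-2\eta}$. The difference $(y,\tau)=X-X'$ satisfies $|y/\tau-\omega_{T'}|\lesssim L'^{3\eta-1/2}$. By \eqref{id} it also satisfies $||y|-|\tau||\lesssim L'^{4\eta}$. So $T'$ is tangent to $X'$ at $X$.

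Apply Lemma \ref{lem:tan} to $E_{I'}$, and sum (b) over $X'\in E_{I'}$; for each $X'$ only $O(1)$ cubes are involved. Together with (a), this shows that $\lx L'^{\nu-\delta}\#E_{I'}$ planks are counted more than once. Each is counted at most $J$ times and has $|c_{T'}|^2\lesssim R^{n-1}L'^{-\nu}$. Consequently
\[
\mathcal E_L(g)\le\mathcal E_{JL}(g)+CL^{-\delta/2}w_R.
\]
We sum these inequalities over the scales. Finally, by Lemma \ref{lem:tan}(a), the planks of $\BB$ contribute at most $CR^{-\delta/2}w_R$ to $\mathcal E_R(g)$.
\end{proof}

Next we show that the families $\T_R$ for different $R$ interact weakly. Put
\[
G(T,T')=h_Th_{T'}|\la\psi(D)\phi_T,\psi(D)\phi_{T'}\ra|.
\]

\begin{lem}\label{lem:cross}
Let $r,R$ be dyadic, with $r\ge(JL_0)^2$ and $R\ge2^{10}r$.

{\rm(a)} If $R\ge r^2$ and $T'$ is a plank of level $R$, then $\sum_{T\in\T_r}G(T,T')\lesssim r^{-\delta/2}h_{T'}^2$.

{\rm(b)} If $R\le r^2$, then $\sum_{T\in\T_r}\sum_{T'\in\T_R}G(T,T')\lesssim r^{-\delta/2}w_R$.
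\end{lem}

\begin{proof}
Here $\lx$ hides factors $r^{C\eta}$. Let $L$ be the scale of $T'$ and $(y,\tau)=X_T-X_{T'}$, so that $-\tau\sim R$. The inner product vanishes unless the two frequency sectors meet. In that case the product of the symbols is adapted to the narrower sector. By \eqref{K2},
\begin{equation}\label{G}
G(T,T')\lesssim_Nr^\nu(a_1a_2a_3)^{-N},
\end{equation}
where
\[
a_1=\la|y|-|\tau|\ra,\quad a_2=\la r^{1/2}|y/\tau-\omega_T|\ra,\quad a_3=\la L^{1/2}|y/\tau-\omega_{T'}|\ra.
\]

We need to move the endpoints within their planks. Suppose that $\widetilde\tau/\tau\sim1$, $|\tau|\gtrsim\ell$, $a\geq1$, $|\widetilde Y-Y|_{\omega,\ell}\le a$ and $|y/\tau-\omega|\le a\ell^{-1/2}$. In passing from $Y$ to $\widetilde Y$, the vector $y-\tau\omega$ changes by $O(a\ell^{1/2})$. So the right side of \eqref{id} changes by $O(a^3)$, and
\begin{equation}\label{move}
|\widetilde y/\widetilde\tau-\omega|\lesssim a\ell^{-1/2},\qquad\big||\widetilde y|-|\widetilde\tau|\big|\lesssim\big||y|-|\tau|\big|+a^3.
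\end{equation}

(a) Suppose $a_1,a_2\le r^\eta$. By \eqref{move} with $(\omega,\ell)=(\omega_T,r)$, the plank $T$ is tangent to $X_{T'}$ at any point of $E_r\cap r^\eta T$. Tile $\R^n$ by cubes $Q$ of side $r$. Each contains $O(r^n)$ centres $x_T$. For large $N$, Lemma \ref{lem:tan}(b) therefore gives
\[
\sum_{T\in\T_r,\ x_T\in Q}(a_1a_2)^{-N/2}\lx r^{\nu-\delta}.
\]
As a function of $x_T$, the factor $(a_1a_3)^{-N/2}$ decays rapidly away from a spherical cap of diameter $RL^{-1/2}\ge r$. Its suprema over the cubes $Q$ thus have sum $\lesssim(RL^{-1/2}/r)^{n-1}\sim h_{T'}^2r^{-2\nu}$. Together with \eqref{G} this proves (a).

(b) Now $L=R\le r^2$. For large $N$, the terms with $\max a_i>r^\eta$ contribute $O(r^{-1})$ for each $T'$, which is acceptable.

For each remaining pair pick $X'\in E_R\cap R^\eta T'$. Apply \eqref{move} first with $(\omega_{T'},R)$ and $a=R^\eta\le r^{2\eta}$, and then with $(\omega_T,r)$ and $a=Cr^\eta$. The first application gives
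\[
\Big|\frac{x_T-x'}{s_r-t'}-\omega_{T'}\Big|\lesssim R^{\eta-1/2}.
\]
So $T$ and $X'$ determine $T'$ up to $\lx1$ choices. The second shows that $T$ is tangent to $X'$ at a point of $E_r$. For fixed $X'$ such points lie in $O((R/r)^{n-1})$ cubes of side $r$. By Lemma \ref{lem:tan}(b) and \eqref{G}, the sum is
\[
\lx r^\nu\cdot r^{\nu-\delta}(R/r)^{n-1}\#E_R=r^{-\delta}w_R.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:level}]
We may assume that $E$ is finite. After decreasing $\gamma$ by a constant factor, we may also assume that $\gamma$ is small.

\emph{Step 1.} We prove \eqref{lev1} under the additional assumption
\begin{equation}\label{extra}
\#(E_R\cap B_\rho)\le\gamma^{-n-6}\rho\qquad\text{for all }R\text{ and }1\le\rho\le R.
\end{equation}
Let $L_0=\gamma^{-A}$ with $A=\max\{(n+6)/\eta,\,20/\delta\}$. Then \eqref{sparse} holds, and $A$ depends only on $n$.

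By \eqref{LS} and the bounded frequency support, $\gamma^{p_c}R^n\#E_R\lesssim R^{1+\eps}\|f\|_2^2$. For small $\eps$ this gives \eqref{lev1} for the sum over $R<(JL_0)^2$.

For larger $R$ we prune $E_R$ as above. We group the radii into blocks
\[
\mathcal R_b=\{R:2^b\le\log_2R<2^{b+1}\}.
\]
At the cost of a factor $20$, we keep only one parity of $b$ and one residue of $\log_2R$ modulo $10$. Then Lemma \ref{lem:cross}(a) applies to radii in different blocks, and Lemma \ref{lem:cross}(b) to distinct radii in the same block.

Set $f_b=f$ for the first block, and define successively
\[
c_T=\la\psi(D)f_b,\phi_T\ra,\qquad P_b=\sum_{R\in\mathcal R_b}\sum_{T\in\T_R}c_T\psi(D)\phi_T,\qquad f_{b+2}=f_b-P_b.
\]
We claim that for every plank $T'$ of level $R\in\mathcal R_b$,
\begin{equation}\label{ind}
|\la\psi(D)(f-f_b),\phi_{T'}\ra|\le CL_0^{-\delta}h_{T'},\qquad|\la\psi(D)f_b,\phi_{T'}\ra|\le2C_1h_{T'}.
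\end{equation}
This follows by induction on $b$. The second bound for the earlier blocks, combined with Lemma \ref{lem:cross}(a) summed over dyadic $r\geq L_0^2$, gives the first bound. The first bound and \eqref{hT} give the second, since $L_0$ is large.

For $R\in\mathcal R_b$, apply Lemma \ref{lem:base} to each $E_I$ with $|I|=L_R$. This gives
\[
\gamma^{p_c}w_R\lesssim L_0^\eps\mathcal E_{L_R}(f)+L_0^{-1}w_R.
\]
By \eqref{ind}, $\mathcal E_{L_R}(f)\le2\mathcal E_{L_R}(f_b)+CL_0^{-\delta}w_R$, and Lemma \ref{lem:mono} applies to $f_b$. Put $e_b=\sum_{R\in\mathcal R_b}\sum_{T\in\T_R}|c_T|^2$ and $w=\sum_Rw_R$. We obtain
\begin{equation}\label{almost}
\gamma^{p_c}w\lesssim L_0^\eps\Big(\sum_be_b+L_0^{-\delta/2}w\Big).
\end{equation}

We have $\la f_b,P_b\ra=e_b$. By \eqref{bessel}, \eqref{ind} and Lemma \ref{lem:cross}(b),
\[
\|P_b\|_2^2\le e_b+CL_0^{-\delta}\sum_{R\in\mathcal R_b}w_R.
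\]
Hence $\|f_{b+2}\|_2^2\le\|f_b\|_2^2-e_b+CL_0^{-\delta}\sum_{R\in\mathcal R_b}w_R$. Telescoping gives $\sum e_b\le\|f\|_2^2+CL_0^{-\delta}w$, and \eqref{almost} becomes
\[
\gamma^{p_c}w\le C_\eps L_0^\eps\|f\|_2^2+C_\eps L_0^{\eps-\delta/2}w.
\]
Take $\eps\le\min\{\delta/4,(p-p_c)/A\}$. Then $L_0^{\eps-\delta/2}\le\gamma^5$. Since $p_c\le4$ and $w<\infty$, the last term is absorbed for small $\gamma$. Thus $w\lesssim\gamma^{-p}\|f\|_2^2$.

\emph{Step 2.} We show that \eqref{extra} holds automatically for small $\gamma$. This proves \eqref{lev2}, and with Step 1 it proves \eqref{lev1}.

Let $E'$ be a maximal subset of $E_R$ satisfying \eqref{extra}, and suppose that $E'\ne E_R$. Then there is a ball $B_\rho$, with centre $(x_0,t_0)$ and $1\le\rho\le R$, such that
\[
\#(E'\cap B_\rho)>\gamma^{-n-6}\rho-1.
\]
Let $\widetilde f$ be the restriction of $f$ to $\{y:||y-x_0|-t_0|\le2\rho+\gamma^{-1}\}$. Then $\|\widetilde f\|_2^2\lesssim\gamma^{-n}R^{n-1}\rho$. By the kernel bound after \eqref{hT}, $|U\psi(D)(f-\widetilde f)|\le C\gamma^2t^\nu$ on $E'\cap B_\rho$. So Step 1 applies to $\widetilde f$ and $E'\cap B_\rho$, with $\gamma/2$ in place of $\gamma$ and with $p=5$. It gives $\#(E'\cap B_\rho)\le C\gamma^{-n-5}\rho$, a contradiction for small $\gamma$. Hence $E'=E_R$, and the proof is complete.
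\end{proof}

\end{document}
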